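# Symbolic Dynamics of the Chaplygin sleigh with a passive internal rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Chaplygin sleigh left to itself settles into straight-line motion. Simulations by Fedonyuk and Tallapragada indicate that a small, freely hinged, unbalanced rotor makes the motion chaotic. We prove that chaos is present throughout an explicit range of parameters, which includes rotors of relative mass and size $0<\epsilon\le 0.1$. The numbers of revolutions of the rotor between successive turns of the sleigh can be prescribed as an arbitrary sequence of large integers of either sign. Consequently the flow has positive topological entropy at every positive energy, and some motions keep turning forever along an unbounded path. We also prove that, for sufficiently small rotors, the chaos coexists with invariant tori. Hence no single attractor is the limit set of almost all trajectories.

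**Keywords:** nonholonomic systems · passive internal degrees of freedom · Chaplygin sleigh · symbolic dynamics

## 1 Introduction

An unactuated part of a vehicle can change its motion without any motor or sensor. The effect is especially strong under a nonholonomic constraint, because the constraint force converts internal motion into momentum of the whole body. To use such parts in wheeled or swimming robots, one needs to know which motions they make possible.

The Chaplygin sleigh with a free unbalanced rotor is one of the simplest models of this effect. Fedonyuk and Tallapragada [1] simulated it and observed long, nearly straight runs separated by sudden turns. From computed Lyapunov exponents and spectra they concluded that almost all trajectories of a given energy approach one chaotic attractor, with a bounded path in the plane. They later added a torsional spring [2]. Bizyaev, Borisov and Mamaev [3] found both regular and chaotic motions of a sleigh with a free rotor, and an additional integral in a balanced case. Chaos has also been observed for sleighs with an oscillating mass [4] and in a potential well [5]. To our knowledge, the evidence for chaos with a free rotor has remained numerical. The general criterion of Homburg, Lamb and Turaev [6] for reversible systems requires a transverse homoclinic orbit to be known in advance.

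In this paper we prove that the full nonlinear equations contain a shift on infinitely many symbols. The hypotheses are three explicit inequalities on the inertia parameters. The result resembles the theorem of Sitnikov, Alekseev and Moser in celestial mechanics [7], with straight-line motion in the role of escape to infinity. We use the method of stretching paths [8, 9] and Ważewski's exit-time argument [10]. The new ingredients are a decomposition of the energy surface by an exact identity, a nonperturbative proof that two separatrix surfaces cross, and a trapping region for the straight runs. Reversibility then makes it unnecessary to decide whether a second pair of separatrix surfaces splits.

Section 2 derives the equations of motion, and section 3 states the results. Section 4 analyzes the two transient phases, the turn and the straight run. Section 5 combines them to obtain chaotic motions and then constructs the invariant tori.

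## 2 Equations of Motion

We use the model of [1]. The sleigh has mass $m_c$ and central moment of inertia $I_c$. Its runner lies a distance $b$ behind its center of mass. A rotor of mass $m_r$ and central moment of inertia $I_r$ is hinged at that center, and its own center of mass is a distance $a>0$ from the hinge.

Let $\theta$ and $\beta$ be the absolute angles of the sleigh and the rotor, and let $u$ be the speed of the runner. Write
$$\Omega=\dot\theta,\quad \omega=\dot\beta,\quad \delta=\theta-\beta,\quad s=\sin\delta,\quad c=\cos\delta .$$
With $m=m_c+m_r$, define the positive constants
$$I=\frac{I_c}{mb^2},\quad \kappa=1+I,\quad \mu=\frac{m_ra}{mb},\quad J=\frac{I_r+m_ra^2}{mb^2}-\mu^2,\quad \nu=\frac{\mu I}{J}.$$
We choose units in which $m=b=1$.

The total linear momentum has body components $p=u+\mu\omega s$ and $q=\Omega+\mu\omega c$. If $\lambda$ is the transverse force at the runner, the balance of momentum gives
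$$\dot p=\Omega q,\qquad \dot q=-\Omega p+\lambda .$$
The balance of angular momentum, for the sleigh about the hinge and for the whole system about its center of mass, gives
$$I\dot\Omega=-\lambda,\qquad I\dot\Omega+J\dot\omega=-(1+\mu c)\lambda .$$
Put $L=q+I\Omega=\kappa\Omega+\mu\omega c$ and eliminate $\lambda$:
$$\dot p=\Omega q,\qquad \dot L=-p\Omega,\qquad \dot\omega=\nu c\,\dot\Omega,\qquad \dot\delta=\Omega-\omega. \tag{1}$$
In particular,
$$D\dot\Omega=-p\Omega+\mu\omega s\,\dot\delta,\qquad D=\kappa+\mu\nu c^2. \tag{2}$$

These are the equations determined by the Lagrangian and constraint of [1]. The reduced equations printed there differ in several terms. For example, the rotor equation lacks the term $m_rab\Omega^2\sin\delta$. All our statements concern (1).

The energy $E$, given by $2E=p^2+q^2+I\Omega^2+J\omega^2$, is conserved. Rescaling the velocities only rescales time, so we work on the surface $2E=1$, which is $S^2\times S^1$. It contains two circles of equilibria,
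$$\mathcal E_\pm=\{p=\pm1,\ \Omega=\omega=0\},$$
which represent forward and backward straight-line motion.

In the variables $(p,\Omega,\omega,\delta)$ the flow has a mirror symmetry $S$ and a time-reversing symmetry $R$:
$$S(p,\Omega,\omega,\delta)=(p,-\Omega,-\omega,-\delta),\qquad R(p,\Omega,\omega,\delta)=(-p,\Omega,\omega,-\delta).$$

Finally, define $w=\omega-\nu c\Omega$ and
$$F=1-p^2-L^2=J\omega^2-2I\mu c\,\Omega\omega-I\kappa\Omega^2=Jw^2-ID\Omega^2. \tag{3}$$
Equations (1) give three exact identities:
$$\dot F=2Ip\Omega^2,\qquad \dot w=\nu s\Omega\dot\delta,\qquad \ddot\delta=g(\delta)\dot\Omega, \tag{4}$$
where $g(\delta)=1-\nu\cos\delta$.

## 3 Main Results

Let $k=\sqrt{I/\kappa}\in(0,1)$ and $r=k\mu/\sqrt J$. Our hypotheses are
$$\mu\le \frac{k}{30},\qquad r\le\min\Big\{\frac13,\frac1I\Big\},\qquad \nu^2\ge\min\{1,2I\}. \tag{H}$$
They imply $\nu\ge k$, and hence $\mu/\nu\le 1/30$.

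In the scaling of [1], $m_r/m=a/b=\epsilon$. Then $\mu=\epsilon^2$ and $J=\epsilon^3(1+\rho-\epsilon)$, where $\rho=I_r/(m_ra^2)$. Condition (H) holds whenever
$$0<\epsilon\le 0.1,\qquad \epsilon\le I\le 3,\qquad 0\le\rho\le1. \tag{5}$$
Indeed, in this range
$$\frac{\mu^2}{k^2}\le\epsilon^3(1+\epsilon)<\frac1{900},\qquad r^2\le\frac{\epsilon}{1-\epsilon}\le\frac19,\qquad \nu^2\ge \frac{I^2}{4\epsilon^2}\ge2I .$$
It also holds for any fixed $I>0$ and $\rho\ge0$ once $\epsilon$ is small enough.

A *turn* is a passage through
$$\Sigma=\{p=0,\ F\le0\}=\{p=0,\ |L|\ge1\}.$$
At a turn, the rotating sleigh changes its longitudinal momentum from backward to forward.

**Theorem 1.** *Assume (H). There are an angle $\delta_0$ and an integer $N$ with the following property. For every sequence of integers $(n_j)_{j\in\mathbb Z}$ with $|n_j|\ge N$, there is a solution with successive turns at times $t_j$, $j\in\mathbb Z$, such that between $t_j$ and $t_{j+1}$ the rotor passes the mark $\delta=\delta_0$ exactly $n_j$ times. Passages are counted with sign, positively when $\omega>\Omega$. Moreover:*

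*(a) The flow has positive topological entropy on a compact invariant set without equilibria. This set carries an ergodic measure with a positive Lyapunov exponent.*

*(b) If $(n_j)_{j\ge0}$ is unbounded, so is the forward path of this solution in the plane.*

**Theorem 2.** *There is $\eta>0$ such that, if $I\le3$, $\mu\le\eta k$ and $r\le\eta$, the energy surface contains two nested invariant solid tori with disjoint boundaries, in which no turns occur. In particular, it contains two nonempty open invariant sets with disjoint closures.*

Both theorems apply in the range (5) when $\epsilon$ is sufficiently small.

## 4 Transient dynamics of the sleigh and a trapping region

We assume (H) until the proof of Theorem 2. Constants $C$, $c_0>0$ and $O(1)$ depend only on the parameters.

Remove $\mathcal E_\pm$ from the energy surface. What remains is the union of the *turning region* $\mathcal T=\{F\le0\}$ and the *spinning region* $\mathcal S=\{F\ge0\}$. By (3), $\Omega\neq0$ on $\mathcal T$. By (4), trajectories cross transversally from $\mathcal T$ to $\mathcal S$ where $p>0$, and from $\mathcal S$ to $\mathcal T$ where $p<0$.

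**Lemma 1.** *(a) In $\mathcal T$ we have $\dot p\ge c_0(1-p^2)$. The total variation of $\delta$ along any trajectory segment in $\mathcal T$ is at most $C$.*

*(b) In $\mathcal S$ we have $|\Omega|<|\omega|$, $w\ne0$ and $|dw/d\delta|\le C|w|$.*

*Proof.* (a) Suppose that $\Omega q\le0$ and $(\Omega,\omega)\neq0$. Then $\omega\ne0$, and $\Omega$ lies between $0$ and $-\mu\omega c$. At these two values of $\Omega$, the function $F$ equals $J\omega^2$ and $J\omega^2[1-r^2(I^2-1)c^2]$. Both are positive and $F$ is concave in $\Omega$, so $F>0$.

Thus $\Omega q>0$ on $\mathcal T$. Since $1-p^2$ is a positive definite quadratic form in $(\Omega,\omega)$, homogeneity and compactness give $\Omega q\ge c_0(1-p^2)$. Also $|\dot\delta|\le C\sqrt{1-p^2}$, so $|d\delta/dp|\le C/\sqrt{1-p^2}$, which is integrable.

(b) If $|\Omega|\ge|\omega|$ and $\Omega\ne0$, then $F/I\le(\mu/\nu+2\mu-\kappa)\Omega^2<0$. In $\mathcal S$, equation (3) gives $|\Omega|\le C|w|$, so $w\ne0$. Finally, (4) gives $dw/d\delta=\nu s\Omega$. ∎

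We write $\mathcal S^\pm$ for the parts of $\mathcal S$ with $\pm\omega>0$. In $\mathcal S^+$ the angle $\delta$ is strictly decreasing.

We first study the turn. The section $\Sigma$ is transverse to the flow and consists of two closed annuli $\Sigma^\pm$, on which $\pm\Omega>0$. Each annulus has one boundary circle with $\omega>0$ and one with $\omega<0$.

Let $U^\pm\subset\Sigma$ consist of the points whose forward trajectories first enter $\{F>0\}$ in $\mathcal S^\pm$. These sets are relatively open and contain the corresponding boundary circles. Let $\Gamma^s$ be the rest of $\Sigma$, and put $\Gamma^u=R\Gamma^s$.

By Lemma 1, a trajectory starting on $\Gamma^s$ converges exponentially to a point of $\mathcal E_+$. The linearization at such a point is
$$\dot\Omega=-\Omega/D,\qquad \dot w=0,\qquad \dot\delta=g\Omega-w,$$
with eigenvalues $-1/D,0,0$. By the stable manifold theorem with parameters [11], the exponentially converging solutions form an analytic curve that depends analytically on the equilibrium.

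This curve is tangent to $w=0$, so both of its branches lie in $\{F<0\}$ near the equilibrium. Followed backward, they stay in $\{F<0\}$ until they meet $\Sigma$, by (4) and Lemma 1. Hence $\Gamma^s\cap\Sigma^+$ is an analytic simple closed curve going once around the annulus, parametrized bijectively by the limit of $\delta$. Its two complementary components in $\Sigma^+$ are $U^\pm\cap\Sigma^+$.

**Lemma 2.** *There is a point $z_*\in\Sigma^+$ at which $\Gamma^u$ crosses $\Gamma^s$, passing between $U^-$ and $U^+$.*

*Proof.* We work in $\Sigma^+$. It suffices to show that $\Gamma^u\ne\Gamma^s$. To see this, note that $R$ preserves each boundary circle. If $\Gamma^u$ misses $U^-$, connectedness gives $U^-\subset RU^-$. Applying $R$ gives equality, and taking boundaries gives $\Gamma^u=\Gamma^s$. The same holds for $U^+$. So if the curves differ, $\Gamma^u$ meets both sets. Distinct analytic closed curves have finitely many intersections, and one of these must be a crossing.

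Suppose therefore that $\Gamma^u=\Gamma^s$. For every $\vartheta\in\mathbb R$ there is then a solution from $\mathcal E_-$ to $\mathcal E_+$ with $\Omega>0$ and $p(0)=0$, whose lifted angle satisfies $\delta_\vartheta(-\infty)=\vartheta$. By the estimates of Lemma 1, $\delta_\vartheta(t)$ is jointly continuous for $\vartheta\in\mathbb R$ and $t\in[-\infty,\infty]$. The map $\vartheta\mapsto\delta_\vartheta(+\infty)$ is injective modulo $2\pi$.

No such solution can satisfy
$$\delta(t)\in[0,\pi]\quad\text{and}\quad g(\delta(t))>0\qquad\text{for all }t\in[-\infty,\infty]. \tag{6}$$
If one did, (4) and integration by parts would give
$$0=\int_{-\infty}^\infty\dot\Omega\,dt=\int_{-\infty}^\infty\frac{\ddot\delta}{g}\,dt=\nu\int_{-\infty}^\infty\frac{\dot\delta^2\sin\delta}{g^2}\,dt .$$
Then $\delta$ would be constant, so $\dot\Omega\equiv0$ and $\Omega\equiv0$, which is false. We reach a contradiction by finding a solution that satisfies (6).

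*Case $\nu\ge1$.* Let $\delta_*=\arccos(1/\nu)$. The arc $\{\delta=\delta_*,\ \Omega=\omega>0\}$ is invariant by (4) and lies in $\mathcal T$. It is the solution with $\vartheta=\delta_*$.

For $\delta_*<\vartheta<\delta_*+2\pi$, the function $\delta_\vartheta-\delta_*$ is nonzero at $t=\pm\infty$. Its zeros are simple, by uniqueness for the last equation in (4). Their number is therefore independent of $\vartheta$. It is zero for $\vartheta$ near $\delta_*+2\pi$, and hence always zero. For $\vartheta$ slightly above $\delta_*$ we obtain $\delta_*<\delta_\vartheta<\pi$ on $[-\infty,\infty]$, which implies (6).

*Case $\nu<1$.* Now $g>0$ everywhere and $\nu^2\ge2I$. Take $\vartheta=0$. Since $w/\Omega\to0$ at both ends, $\dot\delta=g\Omega-w$ is positive for large $|t|$. At a zero of $\dot\delta$, equations (2) and (4) give $\ddot\delta=-gp\Omega/D$. The first zero must therefore have $p\ge0$, and the last must have $p\le0$. As $p$ is strictly increasing, there is at most one zero, and $\dot\delta\ge0$ throughout.

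While $\delta\le\pi$, (4) gives $w\ge0$. Hence $\dot\delta\le g\Omega$ and $|\omega|\le\Omega$. It follows that $q\ge(1-\mu)\Omega$. Since $J\le I/30$,
$$1-p^2\le q^2\Big(1+\frac{I+J}{(1-\mu)^2}\Big)\le(1+2I)q^2 .$$
If $\delta$ reached $\pi$ at a finite time $t_*$, then $\Omega=\dot p/q$ would give
$$\frac{\pi}{\sqrt{1-\nu^2}}=\int_0^\pi\frac{d\delta}{g}\le\int_{-\infty}^{t_*}\Omega\,dt\le\sqrt{1+2I}\int_{-1}^1\frac{dp}{\sqrt{1-p^2}}=\pi\sqrt{1+2I}.$$
This contradicts $\nu^2\ge 2I$. So (6) holds in this case too. ∎

We turn to the straight run, in which the sleigh slows down and the rotor spins up. In $\mathcal S^+$ put
$$h=\mu\omega,\qquad A=r/k,\qquad \alpha=k^2-1/\kappa\in(-1,1).$$
Then $\kappa\Omega=L-hc$ and $q=L/\kappa+k^2hc$, so
$$\kappa\dot p=L^2/\kappa+\alpha Lhc-k^2h^2c^2. \tag{7}$$
The energy equation becomes
$$h^2(1+r^2c^2)=A^2(1-p^2-L^2/\kappa). \tag{8}$$
Thus $0<h\le A$. Since $\mu A\le r/30$,
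$$\mu|\Omega|\le(|L|+r)/30. \tag{9}$$

To remove the leading oscillations of $L$ and $p$, define, for a constant $\gamma$,
$$G=L+\frac{\mu ps}{\kappa},\qquad H=p+\frac{\mu s}{\kappa}(\alpha L-\gamma c).$$
Note that $H\circ R=-H$. From (1),
$$\begin{aligned}
(\mu ps)^{\cdot}&=\mu\Omega(pc+qs)-phc,\\
(\mu Ls)^{\cdot}&=\mu\Omega(Lc-ps)-Lhc,\\
(\mu sc)^{\cdot}&=(\mu\Omega-h)\cos2\delta .
\end{aligned}$$
Together with (7), these give the exact formulas
$$\kappa\dot G=-pL+\mu\Omega(pc+qs), \tag{10}$$
$$\kappa\dot H=\frac{L^2}{\kappa}-\gamma h-hc^2(k^2h-2\gamma)+\mu\Omega\big[\alpha(Lc-ps)-\gamma\cos2\delta\big]. \tag{11}$$

Take $\gamma=0.45\,kr$ and set
$$B=|G|-\frac{\mu p}{\kappa}-\frac r4-\frac13\max\Big\{\frac r4-H,\,0\Big\},$$
$$\mathcal W=\{x\in\mathcal S^+: H\ge0,\ B\le0\},\qquad \Pi=\mathcal W\cap\{H=0\}.$$
The set $\mathcal W\cup\mathcal E_+$ is compact. Near $\mathcal E_+$ we have $H>0$ and $B<0$, so $\mathcal W$ coincides there with $\mathcal S^+$.

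**Lemma 3.** *The flow crosses the faces $F=0$ and $B=0$ of $\mathcal W$ strictly inward, and $p>0$ on the face $F=0$. Every trajectory in $\mathcal W$ reaches $\Pi$ in finite time and crosses it transversally. On $\Pi$ we have $F>1/2$.*

*Proof.* In $\mathcal W$ the definitions give
$$|L|\le\frac r3+\frac{|p|}{15},\qquad |H-p|\le\mu\Big(|L|+\frac\gamma2\Big)\le0.019\,r+\frac{|p|}{450}.$$
Therefore
$$\begin{aligned}
H\ge r/4&\ \Longrightarrow\ p\ge0.23\,r,\\
H\le r/4&\ \Longrightarrow\ -0.02\,r\le p\le0.27\,r,\quad |L|\le0.36\,r.
\end{aligned} \tag{12}$$
In the second case $\sqrt{p^2+L^2}\le0.45\,r$, so $F>1/2$. Hence the face $F=0$ lies in $\{H>r/4\}$, where $p>0$ and $\dot F>0$.

For $H\le r/4$, equation (8) and $r\le1/3$ give $h\ge0.9A$. Thus $k^2h\ge2\gamma$ and $\gamma h\ge0.405\,r^2$. By (9) and (11),
$$\kappa\dot H\le\Big(0.36^2-0.405+\frac{1.36}{30}\cdot0.9\Big)r^2\le-0.23\,r^2. \tag{13}$$

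Now let $B=0$. Then $G\ne0$, and with $\sigma=\operatorname{sign}G$,
$$\sigma L=\frac r4+\frac13\max\Big\{\frac r4-H,0\Big\}+\frac{\mu p}{\kappa}(1-\sigma s)\ge\frac r4 .$$
The inequality is immediate for $p\ge0$. For $p<0$ we have $H\le0.019\,r$, so the second term exceeds $0.07\,r$, while the third is at least $-0.002\,r$.

Thus $r\le4|L|$, and (9) gives $\mu|\Omega|\le|L|/6$. By (7), $-\kappa\Omega q\le A|L|+r^2$. Using $1/\kappa=1-k^2$ and $(1-k^2)(1+4k)\le9/4$, we obtain
$$-\mu(1-\sigma s)\Omega q\le\frac{(1-k^2)(1+4k)}{15}\,r|L|\le0.15\,r|L|.$$
Equation (10) now yields
$$\kappa\frac{d}{dt}\Big(|G|-\frac{\mu p}{\kappa}\Big)=-p|L|+\sigma\mu p\Omega c-\mu(1-\sigma s)\Omega q\le\Big(-p+\frac{|p|}6+0.15\,r\Big)|L| .$$
For $H\ge r/4$ this is negative by (12). For $H\le r/4$ it is at most $0.063\,r^2$, and the remaining term of $\kappa\dot B$ is $\kappa\dot H/3\le-0.076\,r^2$. Both estimates apply at $H=r/4$. So $B$ is strictly decreasing at every point of the face $B=0$.

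A trajectory can therefore leave $\mathcal W$ only through $\Pi$. Once $H\le r/4$, it does so in finite time and transversally, by (13).

Suppose instead that $H>r/4$ forever. Then $F$ increases to a positive limit, and (4) forces $\Omega\equiv0$ on the limit set. There $\omega>0$, and (2) gives $\sin\delta\equiv0$. This contradicts $\dot\delta=-\omega\ne0$. ∎

For $x\in\Pi$, let $y(x)$ be the point where the backward trajectory leaves $\mathcal W$, and let $\Psi(x)$ be the decrease of $\delta$ from $y(x)$ to $x$. Put $\Psi(x)=\infty$ if the backward trajectory never leaves. Put $\Psi=0$ on the rest of the $R$-invariant set $\mathcal S^+\cap\{H=0\}$.

**Lemma 4.** *The function $\Psi$ is continuous with values in $[0,\infty]$, and there is $M$ with the following properties.*

*(a) If $M\le\Psi(x)<\infty$, the backward trajectory of $x$ first meets $\Sigma$ at a point $Z(x)\in U^+$. This point and the transit time are continuous in $x$. From $Z(x)$ to $x$ the angle $\delta$ decreases by $\Psi(x)+O(1)$. Moreover, $\operatorname{dist}(Z(x),\Gamma^s)\to0$ as $\Psi(x)\to\infty$.*

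*(b) Each $z\in U^+$ sufficiently close to $\Gamma^s$ equals $Z(x)$ for a point $x=\Phi(z)$ that depends continuously on $z$. Moreover, $\Psi(\Phi(z))\to\infty$ as $z\to\Gamma^s$.*

*Proof.* By Lemma 3, a trajectory lies in the interior of $\mathcal W$ between $y(x)$ and $x$, and outside its closure just before $y(x)$. These conditions persist under perturbation, so the backward exit time is continuous with values in $[0,\infty]$. It vanishes on the edge $B=0$ of $\Pi$.

The forward transit time to $\Pi$ is continuous on $\mathcal W$, and hence bounded outside any neighborhood of $\mathcal E_+$. So if the transit time or $\Psi(x)$ is large and finite, $y(x)$ is close to $\mathcal E_+$.

Conversely, Lemma 1(b) gives $|w(x)|\le|w(y(x))|e^{C\Psi(x)}$, while $Jw(x)^2\ge F(x)>1/2$. So $\Psi(x)\to\infty$ as $y(x)\to\mathcal E_+$. Together these facts prove continuity of $\Psi$, including at points where it is infinite.

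(a) For large $M$, the point $y(x)$ lies on the face $F=0$ near $\mathcal E_+$. By (4) and Lemma 1, its backward trajectory stays in $\{F<0\}$ until it crosses $\Sigma$ transversally, and $\delta$ changes by $O(1)$ on the way. The time this takes tends to infinity as $y(x)\to\mathcal E_+$. Every limit point of $Z(x)$ therefore has its forward trajectory in $\mathcal T$, and so belongs to $\Gamma^s$.

(b) If $z$ is close to $\Gamma^s$, its trajectory stays in $\mathcal T$ for a long time. By Lemma 1 it enters $\mathcal S^+$ near $\mathcal E_+$, and thus enters $\mathcal W$. Let $\Phi(z)$ be the point where it reaches $\Pi$. The claims follow from Lemma 3 and the facts above. ∎

## 5 Chaotic Dynamics of the sleigh on an energy surface

Choose a tubular neighborhood of $\Gamma^u\cap\Sigma^+$, with an angular coordinate $\chi$ along the curve. Let $O^+$ be the closed rectangle cut from it by a short $\chi$-interval around $z_*$. By Lemma 2, if the interval is short and the neighborhood is thin, one end of $O^+$ lies in $U^+$ and the other in $U^-$.

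Put $O=O^+\cup SO^+$, and let $\mathcal N$ be the union of the tubular neighborhood and its mirror image. We take $O$ so small that Lemma 4(b) applies on $O\cap U^+$, and that $\delta$ omits some value $\delta_0$ on $O$. A *crossing path* is a path in one of the two rectangles that joins its ends.

Let $z\in O\cap U^+$ and $x=\Phi(z)$. The forward trajectory of $x$ is the $R$-image of the backward trajectory of $Rx$. Hence, if $M\le\Psi(Rx)<\infty$, the next turn after $z$ occurs at
$$P(z)=R\,Z(Rx).$$
From $z$ to $P(z)$ the angle $\delta$ decreases by
$$\Psi(x)+\Psi(Rx)+O(1). \tag{14}$$

For large $n>0$, let $K_n$ be the set of these $z$ for which $P(z)\in O$ and the signed number of passages through $\delta_0$ is $n$. On $K_n$, both terms $\Psi$ in (14) are bounded. By Lemma 4, $K_n$ is therefore compact, and $P$ and the return time are continuous on it. For large negative $n$, define $K_n\subset O\cap U^-$ by the mirror construction. The sets $K_n$ are pairwise disjoint.

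**Lemma 5.** *There is $N$ such that, for $|n|\ge N$, every crossing path has a subpath in $K_n$ whose image under $P$ is a crossing path.*

*Proof.* We treat $n>0$. The mirror argument treats $n<0$. All bounds below are independent of $n$ and of the path.

A crossing path contains a subpath $z(\xi)$, $0\le\xi\le1$, that starts at the end lying in $U^+$, stays in $U^+$ for $\xi<1$, and finishes on $\Gamma^s$. Lift $\delta$ so that it lies in $(\delta_0,\delta_0+2\pi)$ on this subpath, and continue the lift along trajectories. For $\xi<1$ put
$$x(\xi)=\Phi(z(\xi)),\qquad \Theta(\xi)=-\delta(x(\xi)),\qquad \Lambda(\xi)=\Theta(\xi)+\Psi(Rx(\xi)).$$
By Lemma 4, $\Theta=\Psi(x)+O(1)$ is continuous and tends to $\infty$ as $\xi\to1$. The ends of the rectangles are compact, so $\Theta(0)=O(1)$. The function $\Lambda$ is continuous with values in $(-\infty,\infty]$.

Whenever $\Theta(\xi)\in\pi\mathbb Z$, the point $x(\xi)$ has $s=0$ and $p=H=0$. It is then fixed by $R$, and
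$$\Lambda(\xi)=2\Theta(\xi)+O(1). \tag{15}$$

Fix $\Theta_1\in\pi\mathbb Z$ larger than every possible value of $\Theta(0)$. Choose $\Theta_2\in\pi\mathbb Z$ within $\pi$ of $3\pi n/2$. For large $n$, let $\xi_1<\xi_2$ be the first parameters at which $\Theta$ takes these values. By (15),
$$\Lambda(\xi_1)=O(1),\qquad \Lambda(\xi_2)=3\pi n+O(1).$$

Fix a constant $C_0$. For large $n$, there is a subinterval of $[\xi_1,\xi_2]$ that $\Lambda$ maps onto $[2\pi n-C_0,\,2\pi n+C_0]$. On this subinterval $\Theta\le\Theta_2$, so
$$\pi n/2-C_0-O(1)\le\Psi(Rx(\xi))<\infty .$$
By Lemma 4(a), for large $n$ the point $P(z(\xi))$ is defined there and traces a path in one component of $\mathcal N$. Along this path $\delta=-\Lambda+O(1)$.

On the universal cover of that component, $\chi-\delta$ is bounded when $\chi$ is suitably oriented. Hence, if $C_0$ was chosen large enough, the path crosses from end to end the lifted rectangle lying in
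$$\delta_0-2\pi n<\delta<\delta_0-2\pi(n-1).$$
The corresponding part of $z(\xi)$ is the required subpath. ∎

*Proof of Theorem 1.* Fix the sequence $(n_j)$. For each $\ell$, repeated use of Lemma 5 gives points $z_j\in K_{n_j}$, $|j|\le\ell$, with $z_{j+1}=P(z_j)$ for $-\ell\le j<\ell$. The possible middle points $z_0$ form nonempty compact sets that decrease with $\ell$. Since $P$ is injective, any point of their intersection has the required two-sided itinerary.

(a) The points whose two-sided itineraries use only $K_N$ and $K_{N+1}$ form a compact set on which $P$ is a homeomorphism. The itinerary map sends this set continuously onto the full shift on two symbols. The return time is bounded by some $T$, so the flow through this set has topological entropy at least $(\log2)/T$.

By the variational principle there is an ergodic measure of positive entropy. By Ruelle's inequality, this entropy is at most the sum of the positive Lyapunov exponents [12]. So one exponent is positive.

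(b) If $(n_j)_{j\ge0}$ is unbounded, then one of the terms in (14) is unbounded. By the proof of Lemma 4, the solution comes arbitrarily close to $\mathcal E_+\cup\mathcal E_-$. By continuous dependence, for every $T$ the sleigh then follows some unit-speed straight motion for time $T$, with error less than $1$. Its path has infinite diameter. ∎

For Theorem 2 we use the small twist theorem for reversible maps [13], in the following form. Consider real analytic maps
$$(\varphi,v)\mapsto(\varphi+\tau v+f_1,\ v+f_2),\qquad 0<\tau\le1,$$
defined on a fixed complex neighborhood of an annulus and reversible under $(\varphi,v)\mapsto(-\varphi,v)$. There is $\eta'>0$, independent of $\tau$, such that if $|f_1|+|f_2|<\tau\eta'$ on that neighborhood, the map has an invariant simple closed curve going around the annulus.

*Proof of Theorem 2.* Identities (8), (10) and (11) hold wherever $\omega>0$, for any $\gamma$. Take $\gamma=kr/2$ and put
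$$X=\frac Hr,\qquad Y=\frac{G}{r\sqrt\kappa},\qquad e=\frac\mu k+r^2 .$$
On any fixed bounded complex domain of $(X,Y)$, uniformly for $0<I\le3$ and real $\delta$,
$$p=r\big(X+O(e)\big),\qquad L=r\big(\sqrt\kappa\,Y+O(e)\big),\qquad h=A\big(1+O(e)\big),$$
$$q=O(r),\qquad \mu\Omega=O(er),\qquad -\dot\delta=\frac{r}{k\mu}\big(1+O(e)\big).$$
With $-\delta$ as the independent variable, (10) and (11) become
$$X'=\frac{k\mu}{\kappa}\Big(Y^2-\frac12+O(e)\Big),\qquad Y'=\frac{k\mu}{\kappa}\big(-XY+O(e)\big).$$
The remainders are analytic in $(X,Y)$.

Let $\tau=2\pi k\mu/\kappa$. The Poincaré map of the section $\delta=0$ differs by $O(\tau e)$ from the time-$\tau$ map of
$$X'=Y^2-\tfrac12,\qquad Y'=-XY. \tag{16}$$
It is reversible under $R$, which acts on the section by $(X,Y)\mapsto(-X,Y)$.

For $Y>0$, the substitution $Y=\exp\zeta$ turns (16) into the Toda oscillator $\zeta''=\tfrac12-\exp(2\zeta)$. All its nonconstant solutions are periodic. The potential is asymptotically linear as $\zeta\to-\infty$, so the period tends to infinity with the amplitude. The frequency is therefore a nonconstant analytic function of the oscillator's energy.

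Choose two disjoint closed annuli of periodic orbits on which the derivative of the frequency does not vanish. On each, use as coordinates the frequency $v$ and the phase $\varphi$ measured from $X=0$. The Poincaré map takes the form required above, with $f_1,f_2=O(\tau e)$. For small $e$ it has an invariant curve in each annulus.

The trajectories through these curves form two disjoint tori, which bound nested invariant solid tori. In them $F=1-O(r^2)>0$, so no turns occur. The interior of the smaller solid torus and the exterior of the larger are the required open sets. ∎

## 6 Conclusion and Discussion

Under (H), and in particular throughout the range (5), the Chaplygin sleigh with a passive rotor is chaotic at every positive energy. The initial state alone can select any sequence of sufficiently large rotor revolution counts, together with the direction of spin in each run. This proves the existence of the chaos reported numerically in [1] and describes it by a symbolic code.

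Two further conclusions of [1] need qualification. Some motions that keep turning have unbounded paths. For small rotors, there are also open sets of initial conditions with the same energy whose limit sets are disjoint. Thus a robot that uses a passive rotor to produce irregular motion cannot be started from an arbitrary state.

We have not shown that the chaotic trajectories fill a set of positive volume, and we have not identified the apparent attractor seen in the simulations. The constant $\eta$ was not computed, so Theorem 2 is not claimed at $\epsilon=0.1$. Our construction also leaves open whether the sequence of left and right turns can be prescribed along with the revolution counts.
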